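\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\be}{\mathbf{e}}
\newcommand*{\bu}{\mathbf{u}}
\newcommand*{\cP}{\mathcal{P}}

\title{Multiplicative and Higher Order Bases:\\ The Cost of Changing Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Ruzsa, Bukh, van Hintum and Keevash showed that if a set of natural numbers has an additive $2$-basis of $n$ integers, then it has one of $O(n\log n)$ natural numbers. They asked whether the corresponding loss for multiplicative bases can be polynomial. We show that it can, and find it asymptotically: replacing a multiplicative $2$-basis of $n$ positive reals by one of natural numbers requires $(\frac12+o(1))n^2/\log_2 n$ elements in the worst case. For every order $k$ the answer is $\Theta(n^k/\log n)$. For $\Z^d$ versus $\N^d$ we show that the loss becomes polynomial exactly when $d$ reaches order $\log n$. Finally, in Ruzsa's original setting of $\Z$ versus $\N$, we show that order $2$ is exceptional: for every $k\ge3$ the loss can be as large as $\exp((\log n)^{1/3})$. This last construction uses ideas from private information retrieval and parallel repetition.
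\end{abstract}

\section{Introduction}

A set $B$ in an abelian group is a \emph{$k$-basis} for a set $A$ if $A$ is contained in the sumset $kB\eqdef\{b_1+\dots+b_k: b_1,\dots,b_k\in B\}$. In the classical problems of Waring and Goldbach (see \cite{nathanson}) the basis is given, and one asks what it represents. Erd\H{o}s and Newman \cite{EN} reversed the question, fixing a finite set $A$ and asking for its smallest basis; see Alon, Bukh and Sudakov \cite{ABS} for later progress. The answer depends on the domain $D$ from which the basis may be drawn, so we write
\[ \ell^{(k)}_D(A)\eqdef\min\{|B|: B\subseteq D,\ A\subseteq kB\} \quad\text{and}\quad \ell_D\eqdef\ell^{(2)}_D. \]
Throughout, $\N\eqdef\{0,1,2,\dots\}$, $[n]\eqdef\{1,\dots,n\}$, logarithms are to base $2$, and the order $k$ is fixed in all asymptotic notation.

\paragraph{Change of domain.}
Ruzsa asked how much is lost when the domain shrinks from $\Q$ to $\Z$, or from $\Z$ to $\N$. Bukh, van Hintum and Keevash \cite{BHK} showed that in the worst case a basis of size $n$ grows to $(2-o(1))n$ under the first change, and for $k=2$ to $\Theta(n\log n)$ under the second. They left three problems. The first was to remove the error term for $\Q$ versus $\Z$, and their conjecture on this for $k=2$ was proved by Xu \cite{Xu}. The other two ask whether the loss can ever be polynomial, either for multiplicative bases or for additive bases of higher order. These are the subject of this paper.

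\paragraph{Multiplicative bases in \texorpdfstring{$\R_{>0}$}{R} versus \texorpdfstring{$\N$}{N}.}
Write $B^k\eqdef\{b_1\cdots b_k: b_1,\dots,b_k\in B\}$. Let $\mu_k(n)$ be the least $m$ such that for every $B\subset\R_{>0}$ with $|B|=n$ there is $C\subset\N$ with $|C|\le m$ and $B^k\cap\N\subseteq C^k$. Trivially $\mu_k(n)=O(n^k)$. Question~15 of \cite{BHK} asks whether $\mu_2(n)\ge n^{1+\veps}$ for some $\veps>0$ and all large $n$. Our first two theorems show that the answer is yes, and that for every order only a logarithmic factor can be saved from the trivial bound.

\begin{theorem}\label{thm:multupper}
For every $k\ge2$ we have $\displaystyle \mu_k(n)\le\frac{1+o(1)}{k-1}\cdot\frac{\binom nk}{\log n}$.
\end{theorem}

\begin{theorem}\label{thm:multlower}
For every $k\ge2$ we have $\displaystyle \mu_k(n)\ge\frac{1-o(1)}{k^2-k-1}\cdot\frac{\binom nk}{\log n}$, even if $B$ is required to consist of rationals.
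\end{theorem}

For $k=2$ the two constants agree, so
\[ \mu_2(n)=\Bigl(\frac12+o(1)\Bigr)\frac{n^2}{\log n}. \]

\paragraph{Additive bases in \texorpdfstring{$\Z^d$}{Zd} versus \texorpdfstring{$\N^d$}{Nd}.}
If only $d$ primes are available then the multiplicative problem becomes an additive one in $\Z^d$, a setting also proposed in \cite{BHK}. Let $g_d(n)$ be the maximum of $\ell_{\N^d}(A)$ over $A\subset\N^d$ with $\ell_{\Z^d}(A)\le n$. We show that the passage from almost linear to almost quadratic behaviour takes place when $d$ has order $\log n$. The upper bound is a routine divide and conquer argument, included to locate the threshold.

\begin{theorem}\label{thm:dimupper}
We have $g_d(n)\le 2n\binom{\lceil\log 2n\rceil+d}{d}$. In particular, if $d=o(\log n)$ then $g_d(n)\le n^{1+o(1)}$.
\end{theorem}

\begin{theorem}\label{thm:dimlower}
For every $\delta>0$ there is $\veps>0$ such that $g_d(n)\ge n^{1+\veps}$ whenever $n$ is large and $d\ge\delta\log n$. If $d/\log n\to\infty$ then $g_d(n)=n^{2-o(1)}$.
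\end{theorem}

\paragraph{Higher order bases in \texorpdfstring{$\Z$}{Z} versus \texorpdfstring{$\N$}{N}.}
We now return to one dimension. Let $f_k(n)$ be the maximum of $\ell^{(k)}_\N(A)$ over $A\subset\N$ with $\ell^{(k)}_\Z(A)\le n$. It is shown in \cite{BHK} that $f_2(n)=\Theta(n\log n)$ and $f_k(n)=O(n^3)$, and Conjecture~14 there states that $f_k(n)\le n^{1+o(1)}$. The case $k=2$ suggests that the loss might be a power of $\log n$ depending on $k$. This is far from true, already for $k=3$.

\begin{theorem}\label{thm:higher}
For every $k\ge3$ there is $c>0$ such that, for all large $n$,
\[ f_k(n)\ge n\exp\bigl(c\,(\log n\log\log n)^{1/3}\bigr). \]
\end{theorem}

We do not settle the conjecture itself, as the loss in \Cref{thm:higher} is still $n^{o(1)}$.

\paragraph{Ideas and techniques.}
The proof of \Cref{thm:multupper} combines greatest common divisors with Lupanov's method \cite{lupanov} for covering a graph by complete bipartite graphs. The constant $1/2$ in that covering problem was determined by Krapivin, Przybocki, Sanhueza-Matamala and Subercaseaux \cite{KPSS}. For \Cref{thm:multlower} we encode an arbitrary $k$-uniform hypergraph by $n$ rationals, using one prime to forbid each non-edge. The exponents come from valid inequalities for its edge polytope (compare \cite{FKPT}). We then show that the hypergraph can be recovered from a maximal linearly independent family of factorisations over an integer basis, so that a small basis gives a short description. Counting arguments in this spirit were used by Erd\H{o}s and Newman \cite{EN} for bases and by Rothvo\ss\ \cite{rothvoss} for extended formulations.

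For the other two lower bounds we pass to a vector model, following the strategy used in \cite{BHK} for $\Q$ versus $\Z$, although our model is ordered. We show that a small $2$-basis for the weighted edges of a bipartite graph yields a short list of values at a typical vertex, such that most edge weights are sums of values from the lists at their two ends.

To prove \Cref{thm:higher} for $k=3$ we use $s$ widely separated scales. The integer basis has one large part, shared by all scales, and a private part of size about $n/s$ for each scale. A sum at a given scale has one shared and two private terms. In a non-negative basis, an element that is used at a lower scale is negligible at the present one. Unless the basis spends order $n$ elements on the present scale, it must therefore produce the leading parts of the sums from only two summands, and we arrange that this requires long lists. The construction restricts monomials to lines, as in the private information retrieval schemes of \cite{CGKS,WY}. We amplify it by parallel repetition, which we analyse through an operator norm, as for XOR games \cite{CSUU}.

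\paragraph{Organisation of the paper.}
Multiplicative bases are treated in \Cref{sec:mult}. In \Cref{sec:dim} we set up the vector model and compare $\Z^d$ with $\N^d$. We prove \Cref{thm:higher} in \Cref{sec:higher}, and the last section lists some questions that remain.

\section{\texorpdfstring{$\N$}{N} versus \texorpdfstring{$\R_{>0}$}{R}: multiplicative bases}\label{sec:mult}

We begin with the upper bound. If $P$ is a non-empty finite set of positive reals with rational ratios, then the additive group generated by $P$ is cyclic, and we denote its positive generator by $g_P$. Then $b/g_P\in\N$ for all $b\in P$. Also, if $\pi P\subset\N$ for some $\pi>0$, then $\pi g_P\in\N$, since $g_P$ is an integer combination of elements of $P$.

\begin{proof}[Proof of \Cref{thm:multupper}]
Cut $B=\{b_1,\dots,b_n\}$ into blocks of $l\eqdef\lfloor(k-1)\log n-2\log\log n\rfloor$ consecutive elements, the last block possibly being shorter. We place in $C$ the number $1$ and two further kinds of natural number.

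First, for each non-empty subset $P$ of a block that has rational ratios, we include $b/g_P$ for all $b\in P$. This gives at most $n2^l\le n^k/\log^2n$ elements.

Second, consider any $i_1\le\dots\le i_{k-1}$ and any block $I$ containing some $b_i$ with $i\ge i_{k-1}$. Let $\pi\eqdef b_{i_1}\cdots b_{i_{k-1}}$ and $P\eqdef\{b\in I:\pi b\in\N\}$. This set has rational ratios, and if it is non-empty we include $\pi g_P$. The number of such elements is at most
\[ \sum_{i_1\le\dots\le i_{k-1}}\Bigl(\frac{n-i_{k-1}+1}{l}+2\Bigr)=\frac1l\binom{n+k-1}{k}+O(n^{k-1}). \]

Thus $C$ has the required size. Any integer $b_{i_1}\cdots b_{i_k}$ with $i_1\le\dots\le i_k$ equals $(\pi g_P)(b_{i_k}/g_P)\cdot1^{k-2}\in C^k$, where $P$ is defined from the block containing $b_{i_k}$.
\end{proof}

For the lower bound we need to count maps $[m]\to[m]$ up to relabelling of $[m]$. There are at most $8^m$ of these. Indeed, view the map as a directed graph, delete one arc from each cycle, and mark the head of that arc. This leaves one of at most $4^m$ unlabelled rooted forests, with one of at most $2^m$ markings, from which the map can be recovered up to relabelling.

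\begin{proof}[Proof of \Cref{thm:multlower}]
We encode hypergraphs by sets of rationals, show how to recover a hypergraph from a little information about an integer basis, and then count.

\paragraph{1. Encoding a hypergraph.}
Let $H$ be any family of $k$-subsets of $[n]$. Choose distinct primes $p_i$ for $i\in[n]$ and $q_S$ for the $k$-sets $S\notin H$, and let
\[ b_i\eqdef p_i\prod_{S\notin H}q_S^{\,k-1-k\one_S(i)},\qquad b_e\eqdef\prod_{i\in e}b_i, \]
where $\one_S$ is the indicator vector of $S$. For a $k$-set $e$, the exponent of $q_S$ in $b_e$ is $k(k-1-|S\cap e|)$, which is negative only when $e=S$. Hence $b_e$ is an integer if and only if $e\in H$.

Let $m$ be least such that, for every $H$, the set $\{b_e:e\in H\}$ lies in $C^k$ for some $C\subset\N$ with $|C|\le m$. Then $m\le\mu_k(n)$, so $m=o(n^k)$ by \Cref{thm:multupper}. We will bound $m$ from below.

\paragraph{2. Recovering the hypergraph.}
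Fix $H$ and list such a set $C$ as $c_1,\dots,c_m$, allowing repetitions; we may assume that all $c_j$ are positive. For each $e\in H$ fix a factorisation $b_e=\prod_j c_j^{r_e(j)}$, where $r_e\in\N^m$ has coordinate sum $k$. The \emph{label} of $j\in[m]$ is $\lambda(j)\eqdef\{i: p_i\mid c_j\}$. Comparing exponents of the primes $p_i$ gives
\begin{equation}\label{eq:labels}
 \sum_j r_e(j)\one_{\lambda(j)}=\one_e .
\end{equation}
Let $H_0$ be the set of $e\in H$ that are themselves labels, so that $|H_0|\le m$. We now keep only the factorisations with $e\in H\setminus H_0$, and replace by $1$ each $c_j$ that none of them uses. After this, every label has size at most $k-1$.

Choose $F\subseteq H\setminus H_0$ so that $(r_f:f\in F)$ is a linear basis of the space $W$ spanned by $\{r_e:e\in H\setminus H_0\}$. We claim that a $k$-set $e\notin H_0$ belongs to $H$ if and only if
\begin{equation}\label{eq:recover}
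 \sum_j r(j)\one_{\lambda(j)}=\one_e\quad\text{for some } r\in W\cap\N^m .
\end{equation}
If $e\in H$ then we take $r=r_e$. Conversely, suppose that $r=\sum_{f\in F}\alpha_fr_f$ satisfies \eqref{eq:recover}. Then $\one_e=\sum_f\alpha_f\one_f$ by \eqref{eq:labels}. For every prime $q$, the valuation $v_q(b_e)$ is a linear function of $\one_e$, so
\[ v_q(b_e)=\sum_f\alpha_fv_q(b_f)=\sum_j r(j)v_q(c_j)\ge0 . \]
Thus $b_e$ is an integer, and $e\in H$, as claimed.

\paragraph{3. Counting.}
By the claim, $H$ is determined by $H_0$, the labels and the set $\{r_f:f\in F\}$, and we are free to relabel $[m]$. The matrix with rows $r_f$ has a non-zero minor of order $|F|$, so there are distinct indices $j_f$ with $r_f(j_f)\ge1$. Define $\sigma_1,\dots,\sigma_{k-1}\colon[m]\to[m]$ by letting $\sigma_1(j_f),\dots,\sigma_{k-1}(j_f)$ be the indices of the other $k-1$ factors of $b_f$, and fixing all remaining points. These maps and the set $\{j_f:f\in F\}$ determine $\{r_f:f\in F\}$.

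After relabelling, there are at most $8^m$ choices for $\sigma_1$. There are then at most $m^{(k-2)m}$ choices for the other maps, $2^m$ for $\{j_f:f\in F\}$, and $(n+1)^{(k-1)m}$ for the labels. As $m=o(n^k)$, there are $2^{o(n^k)}$ choices for $H_0$. All $2^{\binom nk}$ families $H$ arise in this way, so using $\log m\le k\log n$ we obtain
\[ \binom nk\le\bigl(k(k-2)+(k-1)\bigr)m\log n+o(n^k). \]
The theorem follows.
\end{proof}

\section{\texorpdfstring{$\N^d$}{Nd} versus \texorpdfstring{$\Z^d$}{Zd}}\label{sec:dim}

The upper bound is an instance of Bentley's multidimensional divide and conquer \cite{bentley}. For $d=1$ it is essentially the dyadic construction of \cite{BHK}.

\begin{proof}[Proof of \Cref{thm:dimupper}]
Consider a list of at most $2^s$ points of $\Z^d$, each red or blue. Call a pair $(x,y)$ \emph{good} if $x$ is red, $y$ is blue and $x-y\in\N^d$. We claim that the set of good pairs is a union of products $R\times S$, with each point taking part in at most $\binom{s+d}{d}$ of them.

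This is clear if $s=0$ or $d=0$. Otherwise, sort the points by their last coordinate, putting blue before red in case of a tie, and cut the list into halves of size at most $2^{s-1}$. Pairs within a half are handled by induction on $s$. Every other good pair has its blue point in the lower half and its red point in the upper half. For pairs of this shape the last coordinate imposes no condition, so we delete it and use induction on $d$. The claim follows, as $\binom{s-1+d}{d}+\binom{s+d-1}{d-1}=\binom{s+d}{d}$.

Now suppose $A\subseteq\N^d\cap(B+B)$ with $|B|\le n$. Apply the claim to a red copy of $B$ and a blue copy of $-B$. For each non-empty product $R\times S$, let $t$ be the coordinatewise minimum of $R$. Then $R-t$ and $t-S$ lie in $\N^d$ and their sumset is $R-S$. The union of all these sets is the required basis.
\end{proof}

\paragraph{Vector model.}
The next two lemmas will also be used in \Cref{sec:higher}. The first lets us trade one integer coordinate for any number of lexicographically ordered rational coordinates. For $z\in\Q^N$ we write $z\succeq0$ if $z=0$ or the last non-zero coordinate of $z$ is positive.

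\begin{lemma}\label{lem:model}
Let $d\ge0$, let $\cP\eqdef\N^d\times\{z\in\Q^N:z\succeq0\}$, and let $A\subset\cP\cap\Z^{d+N}$ be finite. Then there is $A'\subset\N^{d+1}$ with
\[ \ell^{(k)}_{\Z^{d+1}}(A')\le\ell^{(k)}_{\Z^{d+N}}(A)\quad\text{and}\quad\ell^{(k)}_{\N^{d+1}}(A')\ge\ell^{(k)}_{\cP}(A). \]
\end{lemma}

\begin{proof}
For $K\in\N$ let $\theta_K(z)\eqdef\sum_iz_iK^i$ and $A_K\eqdef\{(a,\theta_K(z)):(a,z)\in A\}$. For large $K$ we have $A_K\subset\N^{d+1}$, and $A_K$ satisfies the first inequality since $\theta_K$ is linear. Suppose that for infinitely many $K$ the set $A_K$ has a $k$-basis in $\N^{d+1}$ of size $m$. It suffices to deduce that $\ell^{(k)}_\cP(A)\le m$.

For each such $K$, choose a representation of the image of each element of $A$, and record the multiplicities in a matrix $L$ with $|A|$ rows and $m$ columns. Passing to a subsequence, we may assume that $L$ does not depend on $K$. Let $Z\in(\Q^N)^A$ list the second components of the elements of $A$. The last coordinates of the basis solve the system $Lx=\theta_K(Z)$, $x\ge0$. By Carath\'eodory's theorem for cones, this system has a solution supported on a linearly independent set of columns, and we may assume that this set does not depend on $K$ either. Applying a rational left inverse of these columns, we see that this solution is $\theta_K(Y)$ for a fixed $Y\in(\Q^N)^m$.

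Since $\theta_K(LY-Z)=0$ and $\theta_K(Y)\ge0$ for infinitely many $K$, we have $LY=Z$ and $Y_i\succeq0$ for all $i$. Take the basis for any one of these $K$ and replace its last coordinates by $Y_1,\dots,Y_m$. This gives a $k$-basis for $A$ in $\cP$.
\end{proof}

The second lemma attaches the elements of an arbitrary $2$-basis to the vertices of a graph. It uses a halving argument familiar from edge-isoperimetry in the cube, which plays a similar role for two-query locally decodable codes \cite{GKST}. All our graphs are simple, and $\be_v$ denotes a standard basis vector.

\begin{lemma}\label{lem:lists}
Let $(V,E)$ be a bipartite graph, $\Gamma$ an abelian group and $\omega\colon E\to\Gamma$. Suppose that $C\subset\Gamma\times\Q^V$ is finite and non-empty, and that $(\omega(vw),\be_v+\be_w)\in C+C$ for all $vw\in E$. Let $h\eqdef4\log(2|C|)$. Then there are sets $L(v)\subseteq\Gamma$, consisting of first components of elements of $C$, such that $\sum_v|L(v)|\le h|C|$ and
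\[ \omega(vw)\in L(v)+L(w) \]
for all but at most $h^2|C|$ edges $vw$.
\end{lemma}

\begin{proof}
Let $V_1$ be one side of the graph, in any order, and let $Z$ be the projection of $C\cup(-C)$ to $\Q^{V_1}$. Say that $z\in Z$ \emph{marks} $v\in V_1$ if, among the elements of $Z$ that agree with $z$ in all coordinates before $v$, at most half also agree with $z$ at $v$. Each $z$ marks at most $\log|Z|$ vertices. If $z-z'=\be_v$ then $z$ and $z'$ first differ at $v$, so at least one of them marks $v$.

Say that $c\in C$ \emph{owns} $v$ if the projection of $c$ or of $-c$ marks $v$. Define ownership on the other side of the graph in the same way. Each $c$ owns at most $h$ vertices. Let $L(v)$ be the set of first components of the owners of $v$.

Suppose $c+c'=(\omega(vw),\be_v+\be_w)$ with $v\in V_1$. The projections of $c$ and $-c'$ differ by $\be_v$, so $c$ or $c'$ owns $v$. Likewise, $c$ or $c'$ owns $w$. At most $h^2|C|$ edges have both ends owned by a single element of $C$. For any other edge, one of $c,c'$ owns $v$ and the other owns $w$, as required.
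\end{proof}

We apply these lemmas to a dense graph that has no large complete bipartite subgraph and can be described by few inequalities.

\begin{proof}[Proof of \Cref{thm:dimlower}]
We show that for any integers $q\ge7$ and $m\ge1$ with $3qm<d$ and $2^{m+1}\le n$ we have
\begin{equation}\label{eq:dim}
 g_d(n)=\Omega\Bigl(\frac{2^{(1-6/q)m}\,n}{q\log^2n}\Bigr).
\end{equation}
The first assertion follows by taking $q=12$ and $m=\lfloor\min\{\delta,1\}(\log n)/40\rfloor$. For the second, take $m=\lfloor\log n\rfloor-1$ and let $q$ be an arbitrarily large constant, noting that $g_d(n)=O(n^2)$ trivially. As $g_d(n)$ is non-decreasing in $d$, we may assume $d=3qm+1$.

Take two sets of $2^m$ vertices and give each vertex an independent uniformly random word in $[q]^{3m}$. Join a left vertex to a right vertex if their words differ in every position. Each pair is joined with probability $p=(1-1/q)^{3m}\ge2^{-6m/q}$. If $q$ given left vertices and $q$ given right vertices form a $K_{q,q}$, then in each position some subset of $[q]$ contains all the left letters and none of the right letters. This has probability at most $2^q4^{-q}$ for each position. So the probability that there is any $K_{q,q}$ is at most $2^{2mq}2^{-3mq}\le p/2$. Hence some outcome is $K_{q,q}$-free and has at least $2^{2m}p/2$ edges. Let $(V,E)$ consist of $\lfloor n/2^{m+1}\rfloor$ disjoint copies of this outcome, so that $|V|\le n$ and $|E|\ge2^{(1-6/q)m}n/8$.

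Let $u_v\in\{0,1\}^{[3m]\times[q]}$ indicate the letter in each position of the word of $v$. Put $b_v\eqdef(1,\dots,1)-u_v$ for left vertices and $b_w\eqdef-u_w$ for right vertices. A left vertex $v$ and a right vertex $w$ in the same copy are adjacent if and only if $b_v+b_w\in\N^{3qm}$. The set
\[ A\eqdef\{(b_v+b_w,\be_v+\be_w):vw\in E\} \]
has the integer $2$-basis $\{(b_v,\be_v):v\in V\}$. By Lemma~\ref{lem:model}, it suffices to bound the size of a smallest $2$-basis $C\subset\N^{3qm}\times\Q^V$ of $A$. Clearly $|C|\le n^2$, so Lemma~\ref{lem:lists} gives lists $L(v)\subset\N^{3qm}$ with $h=O(\log n)$.

For each copy and each $t\in\Z^{3qm}$, let $R$ be the set of left vertices $v$ of that copy with $b_v-t\in L(v)$, and let $S$ be the set of its right vertices $w$ with $b_w+t\in L(w)$. Every pair in $R\times S$ is an edge, so $\min\{|R|,|S|\}<q$ and $|R||S|\le q(|R|+|S|)$. These products contain every edge with $b_v+b_w\in L(v)+L(w)$, and the sum of $|R|+|S|$ over all of them is $\sum_v|L(v)|$. Therefore $|E|\le(qh+h^2)|C|$, which gives \eqref{eq:dim}.
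\end{proof}

\section{\texorpdfstring{$\N$}{N} versus \texorpdfstring{$\Z$}{Z}: bases of order at least three}\label{sec:higher}

We first isolate the combinatorial object behind \Cref{thm:higher}. An \emph{$(s,\veps)$-ladder}, where $0<\veps\le1$, consists of a finite set $X$, functions $\phi_1,\dots,\phi_s\colon X\to\Z$, a non-empty bipartite graph $(V,E)$, and labellings $x_1,\dots,x_s\colon E\to X$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $|E|\ge|V|/\veps$, every vertex has degree at most $4|E|/|V|$, and each $x_j$ takes each value at most $4|E|/|X|$ times.
\item For all $i\ne j$ there is $\psi_{ij}\colon V\to\Z$ with $\phi_i(x_j(vw))=\psi_{ij}(v)+\psi_{ij}(w)$ for every edge $vw$.
\item For every $j$ and every $\psi\colon V\to\R$, at most $\veps|E|$ edges $vw$ satisfy $\phi_j(x_j(vw))=\psi(v)+\psi(w)$.
\end{enumerate}
Its \emph{size} is $\max\{|X|,|V|,s\}$. Thus under the $j$th labelling, each function other than $\phi_j$ splits as a sum over the two ends of an edge, while $\phi_j$ is very far from doing so. We will show that ladders force large non-negative bases, and then construct small ladders.

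\paragraph{From ladders to bases.}
In the following lemma each index $j\in[s]$ is given its own scale.

\begin{lemma}\label{lem:reduction}
Fix $k\ge3$. If $n$ is large and there is an $(s,\veps)$-ladder of size at most $n^{1/(2k)}$, then
\[ f_k(n)=\Omega\bigl(n\min\{s,\veps^{-1/2}\}/\log^2n\bigr). \]
\end{lemma}

\begin{proof}
We define a set in the vector model, reduce the problem at each scale to one about $2$-bases, and then apply Lemma~\ref{lem:lists}.

\paragraph{1. The construction.}
Replacing the graph by several disjoint copies of itself preserves (i)--(iii), so we may arrange that $n/(4s)\le|V|\le n/(2s)$. Let $r\eqdef k-2$, $R\eqdef\lfloor n/(2k|X|)\rfloor$ and $N\eqdef R|X|$, so that $n/(4k)\le N\le n/(2k)$. Let $Y$ be the disjoint union of $Y_1\eqdef X\times[R]$ and further sets $Y_2,\dots,Y_r$ of size $N$. We work in
\[ \Q^Y\oplus Z_1\oplus\dots\oplus Z_s, \]
where $Z_j$ is a rational vector space whose basis is $\bu_j$ followed by the vectors $\be_{j,v}$ for $v\in V$. The coordinates are ordered as displayed, which defines $\succeq$. Let $B$ consist of the vectors
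\begin{align*}
 &\be_y+\textstyle\sum_{i}\phi_i(x)\bu_i &&\text{for } y=(x,a)\in Y_1,\\
 &\be_y &&\text{for } y\in Y\setminus Y_1,\\
 &\be_{j,v}-\textstyle\sum_{i\ne j}\psi_{ij}(v)\bu_i &&\text{for } j\in[s],\ v\in V.
\end{align*}
Then $|B|\le rN+s|V|\le n$. Let $A_j$ consist of all vectors
\begin{equation}\label{eq:target}
 \be_{y_1}+\dots+\be_{y_r}+\phi_j(x_j(vw))\bu_j+\be_{j,v}+\be_{j,w},
\end{equation}
where $vw\in E$, $y_1\in\{x_j(vw)\}\times[R]$, and $y_i\in Y_i$ for $2\le i\le r$. These vectors are $\succeq0$, and by (ii) they lie in $kB$.

By Lemma~\ref{lem:model} with $d=0$, it suffices to bound the size of any $k$-basis $C$ of $\bigcup_jA_j$ all of whose elements are $\succeq0$. We may assume $|C|\le sn$. Let $C_j$ be the set of elements of $C$ whose last non-zero coordinate belongs to $Z_j$. These sets are disjoint, so it suffices to show for each $j$ that
\begin{equation}\label{eq:scale}
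 |C_j|>N/16\quad\text{or}\quad|C_j|=\Omega\bigl(|V|\veps^{-1/2}/\log^2n\bigr).
\end{equation}
We fix $j$ with $|C_j|\le N/16$.

\paragraph{2. Reducing to two summands.}
Leading coordinates of elements of $C$ cannot cancel, so a representation of an element of $A_j$ uses no element of $C_i$ with $i>j$. Hence its summands outside $C_j$ have zero component in $Z_j$.

Let $W\subseteq\Q^Y$ be spanned by the $\Q^Y$-components of the elements of $C_j$. As $\dim W\le N/16$, there is $Y'\subseteq Y$ with $|Y\setminus Y'|\le N/16$ such that the vectors $\be_y$ with $y\in Y'$ are linearly independent modulo $W$. Call $x\in X$ \emph{bad} if more than half of $\{x\}\times[R]$ lies outside $Y'$. At most $|X|/8$ elements are bad. By (i), the set $E'$ of edges $vw$ for which $x_j(vw)$ is not bad has size at least $|E|/2$.

Fix $vw\in E'$. We claim that some vector \eqref{eq:target} belonging to this edge has a representation with at most two summands in $C_j$. There are at least $(R/2)(N/2)^{r-1}$ such vectors with all $y_i\in Y'$, and their $\Q^Y$-components are distinct modulo $W$. If the claim fails then each of these components is congruent modulo $W$ to that of a sum of at most $k-3=r-1$ elements of $C$. There are at most $(|C|+1)^{r-1}\le(2sn)^{r-1}$ such sums, so $R\le2(16ks)^{k-3}=O(n^{1/2})$. This is impossible for large $n$, as $R\ge n^{1-1/(2k)}/(4k)$, and the claim follows.

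Let $C'$ consist of $0$ and the $Z_j$-components of the elements of $C_j$, and write $\omega\eqdef\phi_j\circ x_j$. Identifying $Z_j$ with $\Q\times\Q^V$, we have shown that $(\omega(vw),\be_v+\be_w)\in C'+C'$ for every $vw\in E'$. In particular $C_j$ is non-empty, so $|C'|\le2|C_j|$.

\paragraph{3. Choosing from the lists.}
Apply Lemma~\ref{lem:lists} to $(V,E')$ and $C'$, noting that $h=O(\log n)$. If $h^2|C'|\ge|E|/4$ then \eqref{eq:scale} follows from $|E|\ge|V|/\veps$. Otherwise, at least $|E|/4$ edges satisfy $\omega(vw)\in L(v)+L(w)$.

By the degree bound in (i), the average of $|L(v)|+|L(w)|$ over all $vw\in E$ is at most $\Lambda\eqdef4h|C'|/|V|$. So at least $|E|/8$ edges satisfy both $\omega(vw)\in L(v)+L(w)$ and $|L(v)|+|L(w)|\le8\Lambda$. Choose $\psi(v)\in L(v)$ uniformly and independently, setting $\psi(v)=0$ if the list is empty. Each of these edges has $\omega(vw)=\psi(v)+\psi(w)$ with probability at least $1/(16\Lambda^2)$. Now (iii) gives $\veps\ge1/(128\Lambda^2)$, so $|C'|=\Omega(|V|\veps^{-1/2}/h)$, which implies \eqref{eq:scale}.
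\end{proof}

\paragraph{Constructing ladders.}
For sets $I,J$ of size $D$, the restriction of the monomial $\prod_{i\in I}y_i$ to a line in direction $\one_J$ has degree $D$ if $I=J$, and smaller degree otherwise. We label each edge by a point on such a line, and let its two ends differ by a multiple of $(1,\tau,\dots,\tau^{D-1})$, where $\tau$ is the position of the point on the line. Then exactly the terms of degree less than $D$ split. To make $\veps$ small, we do this on many lines at once.

\begin{lemma}\label{lem:ladder}
For every integer $D\ge2$ there is an $(s,\veps)$-ladder of size $2^{O(D^3\log^2D)}$ with $s\ge D^D$ and $\veps\le3D^{-D}$.
\end{lemma}

\begin{proof}
We use the parameters
\begin{gather*}
 m\eqdef D^2,\qquad \rho\eqdef\lceil D\log D\rceil,\qquad M\eqdef4D,\qquad \veps\eqdef3\cdot2^{-\rho},\\
 T\eqdef8(D+1)M!\,2^\rho,\qquad Q\eqdef m\rho M,\qquad U\eqdef D\rho TM^D .
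\end{gather*}
The functions and labellings are indexed by the $D$-subsets $J$ of $[m]$, so $s=\binom mD\ge D^D$. Let $X\eqdef([T]\times[Q+M]^m)^\rho$, and for $x=(t_a,y_a)_{a\in[\rho]}\in X$ let
\[ \phi_J(x)\eqdef\sum_{a=1}^\rho t_a\prod_{i\in J}y_{a,i}. \]
For $t\in[T]^\rho$ and $\tau\in[M]^\rho$ write
\[ \gamma(t,\tau)\eqdef(t_a\tau_a^l)_{a\in[\rho],\,0\le l<D}\in\Z^{D\rho},\qquad F(t,\tau)\eqdef\sum_{a=1}^\rho t_a\tau_a^D . \]
The left vertices are the pairs $(z,w)$ with $z\in([Q]^m)^\rho$ and $w\in[U]^{D\rho}$. The right vertices are the pairs $(z,w')$ with $z$ in the same range and $w'\in[U+TM^D]^{D\rho}$. For each $(z,w,t,\tau)$ we join $(z,w)$ to $(z,w+\gamma(t,\tau))$. The graph is simple, as $\gamma$ is injective. The value of $x_J$ on this edge is
\[ (t_a,\ z_a+\tau_a\one_J)_{a\in[\rho]} . \]
Since $\rho$, $\log T$ and $\log U$ are $O(D\log D)$ and $\log Q=O(\log D)$, the size is as stated.

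\paragraph{1. Property (i).}
Left vertices have degree $\Delta\eqdef(TM)^\rho$, and right vertices have degree at most $\Delta$. The right side is larger than the left by a factor $(1+\frac1{D\rho})^{D\rho}<3$. Hence $|E|\ge\Delta|V|/4\ge|V|/\veps$, which also gives the degree bound. An edge is determined by $w$, $\tau$ and its value under $x_J$. So the proportion of edges with a given value is at most $T^{-\rho}Q^{-m\rho}=(1+\frac1{m\rho})^{m\rho}/|X|<3/|X|$.

\paragraph{2. Property (ii).}
As a polynomial in $\tau_a$, the product $\prod_{i\in I}(z_{a,i}+\tau_a\one_J(i))$ is monic of degree $D$ if $I=J$, and has degree less than $D$ otherwise. So there are vectors $\kappa_{IJ}(z)\in\Z^{D\rho}$ such that the value of $\phi_I\circ x_J$ on the edge from $(z,w)$ to $(z,w')=(z,w+\gamma(t,\tau))$ is
\begin{equation}\label{eq:split}
 \langle\kappa_{IJ}(z),w'\rangle-\langle\kappa_{IJ}(z),w\rangle+
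 \begin{cases}F(t,\tau)&\text{if }I=J,\\0&\text{if }I\ne J.\end{cases}
\end{equation}
This proves (ii).

\paragraph{3. Property (iii).}
We fix $z$ and absorb the first two terms of \eqref{eq:split} into $\psi$. It then suffices to show that, for any real functions $\psi$ on $[U]^{D\rho}$ and $\psi'$ on $[U+TM^D]^{D\rho}$, the equation
\begin{equation}\label{eq:game}
 F(t,\tau)=\psi(w)+\psi'(w+\gamma(t,\tau))
\end{equation}
holds with probability at most $\veps$ for uniformly random $(w,t,\tau)$. Rounding $\psi$ down and $\psi'$ up preserves every valid instance of \eqref{eq:game}, so we may assume that both take integer values. With $e(\alpha)\eqdef\exp(2\pi i\alpha)$, the probability is then $\int_0^1S(\eta)\,d\eta$, where
\[ S(\eta)\eqdef\E_{w,t,\tau}\;e\bigl(\eta F(t,\tau)-\eta\psi(w)-\eta\psi'(w+\gamma(t,\tau))\bigr). \]
Let
\[ \beta(\eta)\eqdef\sup_p\Bigl|\frac1{TM}\sum_{b=1}^T\sum_{\sigma=1}^Me(b\,p(\sigma))\Bigr|, \]
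where $p$ runs over the real polynomials $p(\sigma)=\eta\sigma^D+\sum_{l<D}\xi_l\sigma^l$. Consider the convolution operator on $\ell^2(\Z^{D\rho})$ that sends $g$ to the function $w\mapsto\E_{t,\tau}\,e(\eta F(t,\tau))g(w+\gamma(t,\tau))$. Its Fourier multiplier at $\xi$ is
\[ \prod_{a=1}^\rho\E_{t_a,\tau_a}\,e\Bigl(t_a\Bigl(\eta\tau_a^D+\sum_{l<D}\xi_{a,l}\tau_a^l\Bigr)\Bigr), \]
so its norm is at most $\beta(\eta)^\rho$. We apply it to $e(-\eta\psi')$, extended by zero, which has squared norm at most $3U^{D\rho}$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:norm}
 |S(\eta)|\le\sqrt3\,\beta(\eta)^\rho .
\end{equation}

Write $\|\cdot\|$ for the distance to the nearest integer. We claim that $\beta(\eta)\le1/2$ whenever $\|M!\,\eta\|>2^{-\rho-1}$. Fix $p$ as above, and suppose that $\|p(\sigma_i)\|\le4/T$ for distinct $\sigma_0,\dots,\sigma_D\in[M]$. By Lagrange interpolation,
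\[ \eta=\sum_{i=0}^D\frac{p(\sigma_i)}{\prod_{l\ne i}(\sigma_i-\sigma_l)}. \]
The $i$th denominator divides $(\sigma_i-1)!\,(M-\sigma_i)!$, and so divides $M!$. Hence $\|M!\,\eta\|\le4(D+1)M!/T=2^{-\rho-1}$, a contradiction. Thus $\|p(\sigma)\|>4/T$ for all but at most $D$ values $\sigma\in[M]$. For each such $\sigma$, summing the geometric series gives $|\frac1T\sum_be(b\,p(\sigma))|\le1/(2T\|p(\sigma)\|)\le1/8$. Therefore $\beta(\eta)\le D/M+1/8\le1/2$, as claimed.

The set of $\eta\in[0,1]$ with $\|M!\,\eta\|\le2^{-\rho-1}$ has measure $2^{-\rho}$, and there we use $|S(\eta)|\le1$. Using \eqref{eq:norm} elsewhere, we find that \eqref{eq:game} has probability at most $(1+\sqrt3)2^{-\rho}\le\veps$.
\end{proof}

It remains to choose $D$.

\begin{proof}[Proof of \Cref{thm:higher}]
Let $D\eqdef\lfloor c'(\log n)^{1/3}(\log\log n)^{-2/3}\rfloor$. If $c'>0$ is small enough in terms of $k$, then for large $n$ the ladder from Lemma~\ref{lem:ladder} has size at most $n^{1/(2k)}$. Lemma~\ref{lem:reduction} gives $f_k(n)=\Omega(nD^{D/2}/\log^2n)$. As $D\log D=\Omega((\log n\log\log n)^{1/3})$, the theorem follows.
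\end{proof}

\section{Concluding remarks and open problems}

\paragraph{Multiplicative bases.}
Allowing more factors in the integer basis helps very little. If we ask only that $B^k\cap\N\subseteq C^K$ for some $K\ge k$, then the recovery step in the proof of \Cref{thm:multlower} is unchanged, and the same count gives $|C|=\Omega(n^k/(K\log n))$ in the worst case. For $K=k\ge3$ our two bounds differ by a factor less than $k$.

\begin{question}
For $k\ge3$, does $\mu_k(n)\log n/\binom nk$ converge, and to what limit?
\end{question}

\paragraph{Higher order bases.}
The main open problem is still the conjecture of Bukh, van Hintum and Keevash that $f_k(n)\le n^{1+o(1)}$. \Cref{thm:higher} rules out any proof that loses only a power of $\log n$, such as a bounded number of rounds of dyadic partitioning. By Lemma~\ref{lem:reduction}, a positive answer to the following question would disprove the conjecture for every $k\ge3$.

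\begin{question}
Are there $(s,1/s)$-ladders of size $s^{O(1)}$ for arbitrarily large $s$?
\end{question}

\end{document}
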